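\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lda}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Pinching conditions for the fractional Nirenberg problem\\ on the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

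\begin{abstract}
We prescribe a positive Morse function $f$ as the $Q$-curvature of order $2\sigma$ on $\Sn$, for all $\sigma\in(0,n/2)$. We show that the pinching hypothesis in the perturbation theorems of Chen-Xu and Chen-Ho can be removed if and only if $n<2+2\sigma$. For $n>2+2\sigma$, we prove that two critical points with negative Laplacian suffice for existence when $(\max f/\min f)^{(n-2\sigma)/2\sigma}\le(1+\sqrt5)/2$. We also give an existence criterion that requires no global pinching.

\medskip
{\bf $\mathbf{2020}$ MSC:} 35R11, 35B44, 53C21, 58E05
\end{abstract}

\section{Introduction}

Let $n\ge2$ and $\sigma\in(0,n/2)$. The intertwining operator $P_\sigma$ of the round sphere $\Sn$ multiplies spherical harmonics of degree $k$ by $\Gamma(k+\frac n2+\sigma)/\Gamma(k+\frac n2-\sigma)$. Finding a conformal metric whose $Q$-curvature of order $2\sigma$ is a given function $f$ amounts to solving
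\begin{equation}\label{eq}
P_\sigma u=fu^{\frac{n+2\sigma}{n-2\sigma}},\qquad u>0\quad\text{on }\Sn .
\end{equation}
For $\sigma=1$ this is the Nirenberg problem. The general case was studied by Jin-Li-Xiong \cite{JLX1,JLX2,JLX3}.

Throughout the paper $f$ is a smooth positive Morse function such that
\begin{equation}\label{nd}
\Delta f\neq0\quad\text{at every critical point of }f.
\end{equation}
Let $y_1,\dots,y_\ell$ be the critical points where $\Delta f<0$, numbered so that $f(y_1)\ge\dots\ge f(y_\ell)$. We set
\[
\theta=\frac{n-2\sigma}{2\sigma},\qquad a(x)=f(x)^{-\theta},\qquad a_i=a(y_i),\qquad
\kappa=\Big(\frac{\max f}{\min f}\Big)^{\theta}=\frac{\max a}{a_1}.
\]
Let $n_i=n-\ind(f,y_i)$ and $\gamma_j=\#\{i;\ n_i=j\}$. The \emph{Morse condition} is:
\begin{itemize}
\item[(M)] the system $\gamma_0=1+k_0$, $\gamma_j=k_{j-1}+k_j$ $(1\le j\le n)$, $k_n=0$ has no nonnegative solution.
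\end{itemize}
It follows from the Bahri-Coron index condition $\sum_i(-1)^{n_i}\ne1$ of \cite{BC2}, and it implies $\ell\ge2$.

For $\sigma=1$, Chang-Yang \cite{CY} obtained existence under an index condition when $f$ is close to a constant. Using curvature flows, Chen-Xu \cite{CX} for $\sigma=1$ and Chen-Ho \cite[Theorem 1.2]{CH} for $\sigma\in(1/2,1)$ derive existence from (M) and the pinching condition $\kappa<2$. Malchiodi-Mayer \cite[footnote to Theorem 1]{MM} report that they could not verify a contractibility step in \cite{CX}. For $\sigma=1$ and $n\ge5$, they prove existence when $\kappa\le\sqrt2$ and the index condition holds, and when $\kappa\le\sqrt{3/2}$ and $\ell\ge2$. Tang-Zhou \cite{TZ} extended both results, with strict inequalities, to $n>2+2\sigma$. The possibility of relaxing or removing the pinching is raised in \cite[Remark 1.1]{MM}.

Our first theorem combines the weaker hypothesis $\ell\ge2$ with a constant larger than both of those in \cite{MM,TZ}.

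\begin{theorem}\label{thm1}
Suppose that $n>2+2\sigma$ and $\ell\ge2$. Then \eqref{eq} has a solution in each of the following cases.
\begin{itemize}
\item[(a)] $\kappa<1+a_1/a_2$. This holds whenever $\kappa\le\frac{1+\sqrt5}2$.
\item[(b)] $\kappa<2$, and for some $i\ge2$, every critical point $y$ with $f(y)>f(y_i)$ and $\ind(f,y)=\ind(f,y_i)+1$ has $\Delta f(y)<0$.
\end{itemize}
\end{theorem}

The second requirement in (b) is automatic if $n_i\le1$ for some $i\ge2$, for instance if $f$ has two local maxima. The hypothesis $\ell\ge2$ cannot be dropped, since the Kazdan-Warner identity \cite{JLX1,JLX3} excludes $f=1+\va x_{n+1}$.

Part (b) is a consequence of a criterion that does not restrict $\min f$. Near $y_i$, choose Morse coordinates in which $a=a_i-|x^-|^2+|x^+|^2$ with $x^-\in\R^{n_i}$. Let $D_i$ be a small closed disc centered at $y_i$ in $\{x^+=0\}$. All chains have coefficients in $\mathbb Z_2$.

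\begin{theorem}\label{thm2}
Suppose that $n>2+2\sigma$. Let $z$ be a reduced cycle in $\Sn$ that is the sum of a chain in $\{a<c\}$ and of one or more discs $D_i$ with $a_i=c$. If $z$ bounds in $\{a<c+a_1\}$, then \eqref{eq} has a solution.

In particular, there is a solution if a local maximum $y\ne y_1$ can be joined to $y_1$ by a path along which $f^{-\theta}<f(y)^{-\theta}+(\max f)^{-\theta}$.
\end{theorem}

In contrast with the usual mountain pass arguments (see \cite{MM} and its references), nothing is assumed about the saddle points of $f$ beyond \eqref{nd}. The last two theorems determine when (M) alone gives existence.

\begin{theorem}\label{thm3}
Assume {\rm(M)}. Then \eqref{eq} has a solution if $n<2+2\sigma$, and also if $n=2+2\sigma$ and $\kappa\le\sqrt2$.
\end{theorem}

\begin{theorem}\label{thm4}
Suppose that $n\ge2+2\sigma$. There is a smooth positive Morse function $f$ satisfying \eqref{nd}, the index condition and {\rm(M)}, for which \eqref{eq} has no solution. It has two maxima, and its other two critical points have positive Laplacian.
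\end{theorem}

Theorem \ref{thm3} is of a known type (compare \cite{BC2,JLX2,JLX3,CLZ}), and we include it to complete the picture. Theorem \ref{thm4} appears to be new even for $\sigma=1$. Bianchi's examples \cite{Bi} are rotationally symmetric and not Morse, and those of \cite[Theorem 2]{MM} have $\ell=1$.

We do not determine the optimal pinching constant, which is finite by Theorem \ref{thm4}. In particular, we do not know whether $\ell\ge2$ and $\kappa<2$ always suffice when $n>2+2\sigma$. For $n=2,3$, Theorem \ref{thm3} contains \cite[Theorem 1.2]{CH}. For $n\ge4$, we do not recover that theorem when $\frac{1+\sqrt5}2<\kappa<2$ and both (a) and (b) fail. No result of \cite{CX,CH} is used below.

The existence proofs use the subcritical approximation and the comparison with constant $f$, as in \cite{MM}. The analysis of bubbles follows Bahri \cite{Ba}; versions of it are in \cite{MM1,MM2} for $\sigma=1$ and in \cite{TZ} for fractional $\sigma$. The new ingredient is a product on the chains of all sub-level sets, under which the energy is subadditive. It extends the joins of bubbles of Bahri-Coron \cite{BC1}, and it has divided squares in the sense of Cartan \cite{Ca}. If \eqref{eq} has no solution, these force every homology class to survive for an energy interval of length $a_1$. Otherwise we could produce a critical value above the highest blow-up level, a level that is also exploited by Mayer \cite{Ma}.

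Section \ref{s2} collects preliminaries, and Section \ref{s3} introduces the product. Section \ref{s4} contains the blow-up analysis. In Section \ref{s5} we compute the change of topology at the blow-up levels. Theorems \ref{thm1}--\ref{thm3} are proved in Section \ref{s6}. Theorem \ref{thm4} is proved in Section \ref{s7}, which depends only on Section \ref{s2}.

\section{Preliminaries}\label{s2}

Integrals over $\Sn$ are taken with respect to the uniform probability measure. Put
\[
\beta=\frac{n-2\sigma}2,\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad P=\frac{P_\sigma}{P_\sigma(1)},\qquad G=P^{-1}.
\]
Thus $n>2+2\sigma$ means $\beta>1$, and \eqref{eq} is equivalent to $Pu=fu^p$. The operator $G$ has kernel $k(x,y)=C|x-y|^{-2\beta}$. The eigenvalues of $P$ are $1$ on constants, $p$ on linear functions, and at least some $p_2>p$ on their complement.

Let $H=H^\sigma(\Sn)$ with $\langle u,v\rangle=\int uPv$. Then $\|u\|_{L^{p+1}}\le\|u\|$ by \cite{Be}. A conformal map $\phi$ acts isometrically on $H$ and on $L^{p+1}$ by $u\mapsto|\phi'|^\beta u\circ\phi$. We regard the unit ball $B\subset\R^{n+1}$ as hyperbolic space, with distance $d$. For $\xi\in B$ let
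\[
\delta_\xi(x)=\Big(\frac{1-|\xi|^2}{|x-\xi|^2}\Big)^\beta .
\]
Conformal maps permute these functions through their isometric action on $B$. We write $\xi=(x_\xi,\lda)$ with $x_\xi=\xi/|\xi|$ and $\lda=e^{d(0,\xi)}$, so that $\lda^{-\beta}\le\delta_\xi\le\lda^\beta$. For a unit tangent vector $e$ at $\xi$, let $Z_e=\pa_e\delta_\xi$. At $\xi=0$ we have $Z_e=\beta\,e\cdot x$. Hence $|Z_e|\le\beta\delta_\xi$, $PZ_e=p\delta_\xi^{p-1}Z_e$ and $\langle Z_e,\delta_\xi\rangle=0$ in general.

We use the following known results.
\begin{itemize}
\item[(K1)] For $1<q\le p$, a nonzero weak solution $u\in H$ of $Pu=fu_+^q$ is smooth and positive \cite{Li,JLX3}.
\item[(K2)] Every positive, locally bounded solution of $v=\int_{\R^n}|\cdot-z|^{-2\beta}v(z)^p\,\ud z$ has the form $C(\mu/(1+\mu^2|\cdot-z_0|^2))^\beta$ \cite{CLO,Li}. In particular, the positive solutions of $Pu=u^p$ are the $\delta_\xi$.
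\item[(K3)] Let $u_k$ be bounded in $H$. Along a subsequence there are conformal maps $\phi_k^j$, with $d(\phi^i_k(0),\phi^j_k(0))\to\infty$ for $i\ne j$, such that the pull-backs of $u_k$ by $\phi_k^j$ converge weakly to profiles $U^j$ with $\sum\|U^j\|^2\le\limsup\|u_k\|^2$. If the push-forwards of $U^1,\dots,U^J$ are subtracted from $u_k$, the remainder tends to $0$ in $L^{p+1}$ as $k\to\infty$ and then $J\to\infty$ \cite{Ge,PP}.
\end{itemize}

\begin{lemma}\label{inter}
Let $d(\xi,\xi')\to\infty$ and $\va=\langle\delta_\xi,\delta_{\xi'}\rangle$. Then $\va\asymp e^{-\beta d(\xi,\xi')}$,
\[
\int\delta_\xi^{p+1-b}\delta_{\xi'}^b\le C_b\,\va^b\quad\text{for }0<b<\tfrac{p+1}2,\qquad
\langle Z_e,\delta_{\xi'}\rangle=(\beta\cos\vartheta+o(1))\va,
\]
where $\vartheta$ is the angle at $\xi$ between $e$ and the geodesic to $\xi'$.
\end{lemma}

\begin{proof}
By invariance we may take $\xi=0$ and $\xi'\to x_0\in\Sn$. Then $e^{\beta d(0,\xi')}\delta_{\xi'}\to(2/|x-x_0|)^{2\beta}$ in $L^b$ for $1\le b<n/(2\beta)=(p+1)/2$. This gives the first two claims. The third follows from $G1=1$ and $G(e\cdot x)=e\cdot x/p$.
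\end{proof}

The next lemma is the method of moving planes in the integral form of \cite{CLO}.

\begin{lemma}\label{sym}
Let $u>0$ solve $Pu=fu^q$ with $1<q\le p$. Suppose that, in stereographic coordinates $z$, the function $F=f(z)(1+|z|^2)^{-\beta(p-q)}$ is even in $z_1$ and strictly decreasing in $|z_1|$. Then $u$ is even in $z_1$. In particular, if $f\equiv1$ and $q<p$, then $u\equiv1$.
\end{lemma}

\begin{proof}
The function $v=(1+|z|^2)^{-\beta}u$ satisfies $v=C\int|\cdot-z|^{-2\beta}Fv^q$, and $Fv^{q-1}\in L^{n/2\sigma}(\R^n)$. For $t>0$, let a superscript $t$ denote reflection in $\{z_1=t\}$. On $\{z_1>t\}$ we have $F^t>F$ and
\[
v^t-v=\int_{\{z_1>t\}}k_t\,\big(F^t(v^t)^q-Fv^q\big),\qquad 0<k_t(z,z')\le C|z-z'|^{-2\beta}.
\]
Let $\Omega_t=\{z_1>t,\ v>v^t\}$. The Hardy-Littlewood-Sobolev inequality gives
\[
\|v-v^t\|_{L^{p+1}(\Omega_t)}\le C\|Fv^{q-1}\|_{L^{n/2\sigma}(\Omega_t)}\|v-v^t\|_{L^{p+1}(\Omega_t)}.
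\]
So $\Omega_t$ is empty whenever the middle norm is small, and in particular for large $t$. If $\Omega_t$ is empty, then $v^t>v$ in $\{z_1>t\}$. By dominated convergence the middle norm is then small for nearby values of $t$. Emptiness is also a closed condition, so $\Omega_t$ is empty for all $t>0$. The same argument from the other side proves evenness. If $f\equiv1$ and $q<p$, this applies to every reflection of $\Sn$.
\end{proof}

In Sections \ref{s3}--\ref{s6} we take $q=p-\tau$ with $\tau>0$, and $o(1)$ refers to $\tau\to0$ along a sequence. We pass to subsequences freely. Define
\[
I(u)=\frac{1}{q-1}\Big((q+1)\|u\|^2-2\int fu_+^{q+1}\Big),\qquad I^c=\{I<c\}.
\]
This functional is $C^2$ and satisfies the Palais-Smale condition. Its gradient is $\frac{2(q+1)}{q-1}R(u)$, where $R(u)=u-G(fu_+^q)$. If $u_+\ne0$, the ray through $u$ meets the Nehari manifold $\NN=\{u\ne0;\ \|u\|^2=\int fu_+^{q+1}\}$ once, at the maximum of $I$ on the ray. This maximum equals
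\[
J(u)=Q(u)^{-1/\nu},\qquad\text{where}\quad Q(u)=\|u\|^{-2}\Big(\int fu_+^{q+1}\Big)^{\frac2{q+1}},\quad \nu=\frac{q-1}{q+1}.
\]

\section{Basic properties of the sub-level sets}\label{s3}

Let $\PP\subset L^1(\Sn)$ be the convex set of probability densities. For $\rho\in\PP$ put
\[
g_\rho=f^{\frac1{q+1}}\rho^{\frac q{q+1}},\qquad u_\rho=Gg_\rho,\qquad E(\rho)=\int g_\rho Gg_\rho=\|u_\rho\|^2,\qquad J^*(\rho)=E(\rho)^{-1/\nu}.
\]
The function $J^*$ is continuous. By the dual Sobolev inequality, $J^*\ge(\max f)^{-2/(q-1)}=a_1+o(1)$. Let $\PP^c=\{J^*<c\}$.

\begin{lemma}\label{subadd}
If $\rho_1,\rho_2\in\PP$, $t_1,t_2\ge0$ and $t_1+t_2=1$, then $J^*(t_1\rho_1+t_2\rho_2)\le J^*(\rho_1)+J^*(\rho_2)$.
\end{lemma}

\begin{proof}
The quantity $E(\rho)$ is the integral of $\big(\sqrt{\rho(x)\rho(y)}\big)^{1+\nu}$ against a positive kernel. The geometric mean is superadditive, and so is $t\mapsto t^{1+\nu}$. Hence $E(t_1\rho_1+t_2\rho_2)\ge\sum t_i^{1+\nu}E(\rho_i)$. By H\"older's inequality,
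\[
1=(t_1+t_2)^{1+\nu}\le\Big(\sum t_i^{1+\nu}E(\rho_i)\Big)\Big(\sum E(\rho_i)^{-1/\nu}\Big)^{\nu}.\qedhere
\]
\end{proof}

Let $\A$ be the exterior algebra over $\mathbb Z_2$ with one generator of degree one for each point of $\PP$. Let $\pa$ be the derivation with $\pa\rho=1$ for every generator. A monomial $\rho_0\cdots\rho_j$ is an affine $j$-simplex in $\PP$, the product is the join, and $\pa$ is the augmented boundary operator. The algebra is commutative, and every element of positive degree has square zero.

The \emph{level} of a monomial is the maximum of $J^*$ on the corresponding simplex, and $\lev(1)=0$. The level of a chain is the largest level of its monomials. The chains of level less than $c$ form a subcomplex $\A^c$. By Lemma \ref{subadd},
\begin{equation}\label{lev}
\lev(zz')\le\lev(z)+\lev(z').
\end{equation}
If $z=\sum m_i$ is a sum of distinct monomials of the same degree, define $\sq(z)=\sum_{i<j}m_im_j$. A monomial $m$ of degree at least two shares a vertex with each of its facets, so $m\,\pa m=0$. Therefore
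\begin{equation}\label{sq}
\pa\sq(z)=z\,\pa z,\qquad\lev(\sq(z))\le2\lev(z)\qquad\text{if }\deg z\ge2.
\end{equation}

\begin{lemma}\label{iso}
For $0<c<c'$ there are isomorphisms
\[
H_j(\A^{c'},\A^c)\cong H_{j-1}(\PP^{c'},\PP^c)\cong H_j(I^{c'},I^c),
\]
compatible with inclusions. They send a chain of densities $\rho$ to the cone $\{tu_\rho;\ 0\le t\le t_1\}$, with $t_1$ large.
\end{lemma}

\begin{proof}
Affine chains compute the singular homology of a relatively open subset of $\PP$. Indeed, this is clear for convex sets. Barycentric subdivision preserves affine chains, so the Mayer-Vietoris sequence extends the statement to finite unions of balls, and a direct limit gives the general case. This is the first isomorphism.

For $u_+\ne0$, let $\rho_u=fu_+^{q+1}/\int fu_+^{q+1}$. H\"older's inequality gives
\[
\langle u_\rho,u\rangle=\int g_\rho u\le\Big(\int fu_+^{q+1}\Big)^{\frac1{q+1}},
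\]
with equality for $\rho=\rho_u$. Thus $J(u_\rho)\le J^*(\rho)$ and $J^*(\rho_u)\le J(u)$.

Put $u'=u_{\rho_u}$. The inequality $\langle u',w\rangle\ge Q(u)^{1/2}\|w\|$ holds for $w=u$ and $w=u'$, and hence on the segment joining them. So $J\le J(u)$ on that segment. Likewise, $\int g_{\rho'}u_\rho\ge\|u_\rho\|^2$ holds for $\rho'=\rho$ and $\rho'=\rho_{u_\rho}$. By concavity it holds on the segment joining them, where consequently $J^*\le J^*(\rho)$. Hence $\rho\mapsto u_\rho$ is a homotopy equivalence from $\PP^c$ to $\{J<c\}\simeq\NN\cap I^c$ for every $c$.

Finally, let $Y=\{u\in\NN;\ c\le I(u)<c'\}$. Descent along rays moves compact subsets of $I^{c'}\setminus Y$ into $I^c$. So $H_j(I^{c'},I^c)=H_j(I^{c'},I^{c'}\setminus Y)$. We excise everything except the open cone $(\NN\cap I^{c'})\times(0,\infty)$. What remains is the product of the pairs $(\NN\cap I^{c'},\NN\cap I^c)$ and $((0,\infty),(0,\infty)\setminus\{1\})$.
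\end{proof}

\begin{lemma}\label{kill}
Fix $c>a_1$ and $c'>\min\{c+a_1,\kappa c\}$. For small $\tau$, every cycle in $\A^c$ bounds in $\A^{c'}$.
\end{lemma}

\begin{proof}
If $z$ is a cycle and $\rho\in\PP$, then $z=\pa(\rho z)$. Choose $\rho=\delta_\xi^{p+1}$ with $x_\xi=y_1$, $\lda\to\infty$ and $\lda^\tau\to1$. Then $J^*(\rho)\to a_1$, and \eqref{lev} gives the bound $c+a_1$.

Let a subscript $1$ refer to the case $f\equiv1$. By Lemma \ref{sym}, $I_1$ has no critical value greater than $1$. By Lemma \ref{iso}, $\A_1^t$ has the homology of the acyclic complex $\A$ for every $t>1$. The bound $\kappa c$ now follows from
\[
(\max f)^{-\frac2{q-1}}J_1^*\le J^*\le(\min f)^{-\frac2{q-1}}J_1^*.\qedhere
\]
\end{proof}

\section{Blow-up analysis}\label{s4}

Consider $U=\sum_{i=1}^N\alpha_i\delta_i$, where $N$ is fixed, $\alpha_i>0$, $\delta_i=\delta_{\xi_i}$ and $\xi_i=(x_i,\lda_i)$. Assume that
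\begin{equation}\label{conf}
\lda_i\to\infty,\qquad d(\xi_i,\xi_j)\to\infty\quad(i\ne j),\qquad\tau\log\lda_i=O(1).
\end{equation}
Let $T\subset H$ be the span of the $\delta_i$ and their derivatives $Z_{i,e}$. Put $\omega(\lda)=\lda^{-2}$ if $n\ge3$ and $\omega(\lda)=\lda^{-2}\log\lda$ if $n=2$. We also set
\begin{gather*}
t_i=f(x_i)\alpha_i^{q-1}\lda_i^{-\beta\tau},\qquad\omega_i=\omega(\lda_i),\qquad\va_{ij}=\langle\delta_i,\delta_j\rangle,\qquad\va=\sum_{i\ne j}\va_{ij},\\
s=\sum_i\frac{|\nabla f(x_i)|}{\lda_i},\qquad D=\tau+\va+\sum_i\omega_i.
\end{gather*}
Let $\vartheta_{ij}$ be the angle at $\xi_i$ in the hyperbolic triangle $0\,\xi_i\,\xi_j$.

\begin{lemma}\label{exp}
There is $\eta_0>0$ with the following property. If $|t_i-1|\le\eta_0$ for all $i$ and $\tau$ is small, then $v\mapsto I(U+v)$ is uniformly convex on $\{v\in T^\perp;\ \|v\|\le\eta_0\}$. It has a unique critical point $v$ there. This point is a $C^1$ function of $(\alpha,\xi)$, and $\|v\|\le Cs+o(D^{1/2})$.

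Let $R=R(U+v)$. If $e$ is the outward radial unit vector at $\xi_i$, then
\begin{equation}\label{rad}
\begin{split}
\langle R,Z_{i,e}\rangle={}&\alpha_it_i\Big(A_1\tau+A_2\frac{\Delta f(x_i)}{f(x_i)}\omega_i\Big)\\
&+\beta\sum_{j\ne i}\alpha_j(t_i+t_j-1)\va_{ij}\cos\vartheta_{ij}+O(s^2)+o(D).
\end{split}
\end{equation}
If $e$ is orthogonal to that vector, and is identified with a unit vector in $T_{x_i}\Sn$, then
\begin{equation}\label{tan}
\langle R,Z_{i,e}\rangle=-A_3\alpha_it_i\frac{\pa_ef(x_i)}{f(x_i)\lda_i}+O(s^2+D).
\end{equation}
The constants $A_1,A_2,A_3$ are positive and depend only on $n$ and $\sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1. One bubble.} Write
\[
f\,(\alpha_i\delta_i)^{q-1}=t_iW_i\delta_i^{p-1},\qquad W_i=\frac f{f(x_i)}\Big(\frac{\lda_i^\beta}{\delta_i}\Big)^\tau.
\]
By \eqref{conf}, the $W_i$, $\alpha_i^{\pm1}$ and $\delta_i^{\pm\tau}$ are bounded. Use stereographic coordinates $z$ centered at $x_i$, and put $\zeta=\lda_iz$. The measure $\delta_i^{p+1}$ becomes $\ud m=C(1+|\zeta|^2)^{-n}\ud\zeta$, and
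\[
\frac{\lda_i^\beta}{\delta_i}=\Big(\frac{1+|\zeta|^2}{1+|\zeta|^2/\lda_i^2}\Big)^\beta,\qquad
\frac{Z_{i,e}}{\delta_i}=\beta\frac{1-|\zeta|^2}{1+|\zeta|^2}\quad\text{or}\quad\frac{2\beta\,e\cdot\zeta}{1+|\zeta|^2}
\]
in the radial and tangential cases respectively. In particular,
\[
|W_i-1|\le C\tau\log(2+|\zeta|)+C\min\{1,\ s|\zeta|+|\zeta|^2\lda_i^{-2}\}.
\]
So $W_i\to1$ in $L^b(m)$ for every finite $b$. Let $p'=(p+1)/p<2$. Since $|\zeta|\in L^{p'}(m)$, dominated convergence gives
\begin{equation}\label{W}
\|W_i-1\|_{L^{p'}(m)}\le C(\tau+s)+o(\lda_i^{-1}).
\end{equation}

We have $-\int f(\alpha_i\delta_i)^qZ_{i,e}=-\alpha_it_i\int(W_i-1)(Z_{i,e}/\delta_i)\,\ud m$. Expand $W_i$ to first order in $\tau$ and to second order in $\zeta/\lda_i$. In the radial case the odd terms integrate to zero. We obtain the first term on the right of \eqref{rad}, with error $o(\tau+\omega_i)$. The constants $A_1$ and $A_2$ are positive because $Z_{i,e}/\delta_i$ is decreasing in $|\zeta|$ with mean zero, while $\log(1+|\zeta|^2)$ and $|\zeta|^2$ are increasing. For $n=2$ the second moment is taken over $|\zeta|<\lda_i$, which produces the logarithm. In the tangential case the linear term gives the first term of \eqref{tan}, with error $O(\tau+\omega_i)$.

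\emph{Step 2. The correction $v$.} The operator $h\mapsto G(\delta_i^{p-1}h)$ on $H$ is conjugate to $G$ by a conformal map. Remove its first two eigenspaces, which are spanned by $\delta_i$ and the $Z_{i,e}$, and call the result $K_i$. Then $0\le K_i\le1/p_2$. Divergent conformal maps tend weakly to zero and $G$ is compact, so $\|K_iK_j\|\to0$ for $i\ne j$. It follows that $\|\sum K_i\|\le1/p_2+o(1)$, and hence
\[
p\sum_i\int\delta_i^{p-1}h^2\le\Big(\frac p{p_2}+o(1)\Big)\|h\|^2\qquad\text{for }h\in T^\perp.
\]
Moreover, $fU^{q-1}-\sum t_i\delta_i^{p-1}\to0$ in $L^{n/2\sigma}$. This proves uniform convexity for small $\eta_0$.

Let $\delta'\ge\delta''$ be the two largest of the numbers $\delta_j(x)$, with $\delta''=0$ if $N=1$. Then
\begin{equation}\label{pt}
\Big|fU^q-\sum_j\alpha_jt_j\delta_j^p\Big|+|fU^{q-1}-t_i\delta_i^{p-1}|\,\delta_i\le C\sum_j|W_j-1|\delta_j^p+C(\delta')^{p-1}\delta''.
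\end{equation}
Since $((\delta')^{p-1}\delta'')^{p'}\le(\delta')^p\delta''$, the last term has $L^{p'}$ norm $O(\va^{1/p'})=o(\va^{1/2})$. By \eqref{W}, the right side of \eqref{pt} has $L^{p'}$ norm at most $Cs+o(D^{1/2})$. For $h\in T^\perp$ we have $\langle U,h\rangle=\int\delta_j^ph=0$. So the projection of $R(U)$ to $T^\perp$ satisfies the same bound. Convexity and the implicit function theorem give the assertions about $v$.

\emph{Step 3. The expansions.} Write $Z=Z_{i,e}$. Since $|Z|\le CU$,
\[
\int f\,\big|(U+v)_+^q-U^q-qU^{q-1}v\big|\,|Z|\le C\|v\|^2.
\]
Since $\int\delta_i^{p-1}Zv=0$, estimate \eqref{pt} gives $|\int fU^{q-1}Zv|\le(Cs+o(D^{1/2}))\|v\|$. Thus $\langle R,Z\rangle=\langle R(U),Z\rangle+O(s^2)+o(D)$.

Fix $b$ with $1<b<\min\{2,(p+1)/2\}$. Separating the cases $\delta_i=\delta'$ and $\delta_i\le\delta''$, we find
\[
\Big|U^q-\sum_j(\alpha_j\delta_j)^q-q(\alpha_i\delta_i)^{q-1}\sum_{j\ne i}\alpha_j\delta_j\Big|\,|Z|\le C(\delta')^{p+1-b}(\delta'')^b.
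\]
The integral of the right side is $o(\va)$ by Lemma \ref{inter}. H\"older's inequality and the same lemma give $\int|W_j-1|\delta_j^p\delta_l=o(\va)$ for $j\ne l$. Consequently
\[
\langle R(U),Z\rangle=-\int f(\alpha_i\delta_i)^qZ+\sum_{j\ne i}\alpha_j(1-t_i-t_j)\langle\delta_j,Z\rangle+o(\va).
\]
We conclude by Step 1 and Lemma \ref{inter}.
\end{proof}

We also need the usual parametrization of Bahri-Coron \cite{BC1}. Consider the equations $u-U\perp T$ for the unknowns $(\alpha,\xi)$. In orthonormal frames their Jacobian is an invertible diagonal matrix plus $O(\va+\|u-U\|)$, with bounds that are uniform by conformal invariance. So if $\|u-U\|=o(1)$, we can change the parameters by $o(1)$ to achieve $u-U\in T^\perp$. The new parameters are locally unique and are $C^1$ functions of $u$.

\medskip
\emph{From here to the end of Section \ref{s6} we assume that \eqref{eq} has no solution.} For $S\subset\{1,\dots,\ell\}$ put $a_S=\sum_{i\in S}a_i$. If $\beta>1$, we call every nonempty $S$ \emph{admissible}. If $\beta\le1$, only singletons are admissible. We fix a number $L$, which is as large as we please if $\beta\ne1$ and is less than $2a_1$ if $\beta=1$.

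\begin{prop}\label{blow}
Let $u$ be nonzero critical points of $I$ with $I(u)\le L$. Along a subsequence there is an admissible set $S$ such that $I(u)\to a_S$ and $u=\sum_{i\in S}\alpha_i\delta_i+v$, where $v$ is given by Lemma \ref{exp} and
\[
\alpha_i^2\to a_i,\qquad x_i\to y_i,\qquad\frac{\omega_i}\tau\to\frac{A_1f(y_i)}{A_2|\Delta f(y_i)|}.
\]
\end{prop}

\begin{proof}
We have $I(u)=\|u\|^2\ge a_1+o(1)$. The weak limit of $u$ vanishes by (K1) and our assumption. We apply (K3). A nonzero profile then belongs to conformal maps $\phi$ with $\phi(0)=(x,\lda)$ and $\lda\to\infty$. The pull-back $w$ of $u$ satisfies $Pw=(f\circ\phi)|\phi'|^{\beta\tau}w^q$. Away from one point, $|\phi'|\asymp\lda^{-1}$ locally uniformly, and test functions vanishing near that point are dense in $H$. So the profile solves $Pw=\mu f(\lim x)w^p$, where $\mu=\lim\lda^{-\beta\tau}\le1$.

It follows that $\mu>0$. By (K2), the profile is a multiple of a bubble, with squared norm at least $a_1$. Hence there are finitely many profiles, and there is only one if $\beta=1$. The remainder tends to zero in $L^{p+1}$. Testing the equation against it shows that it tends to zero in $H$. After adjusting the parameters, we are in the situation of Lemma \ref{exp} with $t_i\to1$ and $R=0$.

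By \eqref{tan}, $s\le CD$. So the whole error in \eqref{rad} is $o(D)$. Order the bubbles so that $\lda_1\le\dots\le\lda_N$. For $i<j$, the hyperbolic law of cosines gives $\sin^2(\vartheta_{ji}/2)\le Ce^{-d(\xi_i,\xi_j)}\to0$. Therefore $2^j\cos\vartheta_{ji}-2^i\ge1$ for small $\tau$. Multiplying \eqref{rad} by $2^i\alpha_i$ and summing over $i\ge m$, we obtain
\begin{equation}\label{sum}
\tau+\sum_{j\ge m}\sum_{i\ne j}\va_{ij}\le C\omega_m+o(D).
\end{equation}
Taking $m=1$ gives $D\le C\omega_1$, and hence $s\le C\omega_1$.

Call $i$ \emph{slow} if $\lda_i/\lda_1$ is bounded, and \emph{fast} if $\lda_i/\lda_1\to\infty$. For slow $i$ we have $|\nabla f(x_i)|\le C\lda_1\omega_1$, so $x_i$ tends to a critical point.

If $\beta<1$, two slow bubbles would satisfy $\va_{ij}\ge C^{-1}\lda_1^{-2\beta}\gg\omega_1$, which is impossible. So there is exactly one slow bubble when $\beta\le1$.

If $\beta>1$, then $n\ge3$, and each slow $x_i$ is within $C/\lda_1$ of a critical point because $f$ is Morse. Since $d(\xi_i,\xi_j)\to\infty$, different slow bubbles have different limit points. Their interactions are therefore $O(\lda_1^{-2\beta})=o(\omega_1)$.

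Suppose that there is a fast index, and let $m$ be the first one. By \eqref{sum} and the last two paragraphs, $\tau+\va=o(\omega_1)$. Then \eqref{rad} with $i=1$ gives $\Delta f(x_1)\to0$, contrary to \eqref{nd}.

So all bubbles are slow, and $A_1\tau+A_2\omega_i\Delta f(x_i)/f(x_i)=o(\omega_i)$ for each $i$. This determines the sign of $\Delta f$ at the limit point and the limit of $\omega_i/\tau$. It follows that $\lda_i^\tau\to1$. Then $t_i\to1$ gives $\alpha_i^2=a(x_i)+o(1)$. It remains to relabel the bubbles.
\end{proof}

\section{Finite dimensional reduction}\label{s5}

Define the large number $\bar\lda$ by $\omega(\bar\lda)=\tau$, and let
\[
\iota:\Sn\to\PP,\qquad\iota(x)=\delta_{(x,\bar\lda)}^{p+1}.
\]
Then $J^*(\iota(x))=a(x)+o(1)$ uniformly. Triangulate $D_i$ so finely that the piecewise affine interpolation of $\iota$ differs from $\iota$ by $o(1)$ in $L^1$. This defines a chain $e_i\in\A$ of degree $n_i+1$ with
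\[
\lev(e_i)\le a_i+o(1),\qquad\limsup\lev(\pa e_i)<a_i.
\]
Put $e_S=\prod_{i\in S}e_i$. By \eqref{lev}, the same inequalities hold for $e_S$ and $a_S$.

\begin{prop}\label{local}
Let $0<c<c'<L$. If $[c,c']$ contains no $a_S$ with $S$ admissible, then $H_*(\A^{c'},\A^c)=0$ for small $\tau$.

For each sufficiently small fixed $\eta>0$, and for small $\tau$, the chains $e_S$ with $S$ admissible and $a_S=c$ form a basis of $H_*(\A^{c+\eta},\A^{c-\eta})$.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{blow}, Lemma \ref{iso} and the deformation lemma. For the second, we surround the critical points of $I$ by boxes.

\emph{Step 1. The boxes.} Let $S$ be admissible with $a_S=c$. For $i\in S$, write $\alpha_i=b_i\,a(x_i)^{1/2}$, and let $x_i^\pm$ be the Morse coordinates of $x_i$ near $y_i$. Put $\Theta=(b_i-1,x_i^-)_{i\in S}$. Let $Q_S$ be the set of parameters with
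\[
|\Theta|\le r,\qquad|x_i^+|\le r',\qquad K^{-1}\le\omega_i/\tau\le K.
\]
We choose $K$ large, then $r$ small, then $\eta$, and then $r'<r$, all independent of $\tau$. Lemma \ref{exp} applies on $Q_S$. There we have $D\asymp\tau$, $\va=o(\tau)$ and $s^2\le CKr^2\tau$. Here $\va=o(\tau)$ because $|S|\ge2$ occurs only if $\beta>1$.

The reduced function $\Psi=I(U+v)$ satisfies
\begin{equation}\label{psi}
\Psi=\sum_{i\in S}a(x_i)h(b_i)+o(1),\qquad h(b)=\frac{(p+1)b^2-2b^{p+1}}{p-1}.
\end{equation}
On $[0,\infty)$, the function $h$ has a unique maximum $h(1)=1$, which is nondegenerate. Hence
\begin{equation}\label{quad}
-C|\Theta|^2+o(1)\le\Psi-c\le-C^{-1}|\Theta|^2+\ell r'^2+o(1).
\end{equation}

We now differentiate $\Psi$ in a unit direction $e$ at $\xi_i$, keeping $\alpha$ fixed. The result is a positive constant times $\langle R,\alpha_iZ_{i,e}+\pa_ev\rangle$. We have $R\in T$, and by \eqref{rad} and \eqref{tan} its coefficients along the $Z_{j,e'}$ are $O(s+D)$. Differentiating $v\perp T$ gives $\langle\pa_ev,\delta_j\rangle=0$ and $\langle\pa_ev,Z_{j,e'}\rangle=O(\|v\|)$. So $\langle R,\pa_ev\rangle=O(s^2)+o(D)$.

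On the faces $\omega_i/\tau=K^{-1}$ and $\omega_i/\tau=K$, the bracket in \eqref{rad} is at least $A_1\tau/2$ and at most $-A_1\tau$ respectively, provided that $K$ is large. It dominates the errors when $r$ is small. On the face $|x_i^+|=r'$, the main term of \eqref{tan} in the direction $x_i^+$ is positive and of order $r'/\lda_i\gg\tau$. Thus, on each of these faces, $\Psi$ strictly decreases along an inward vector that is tangent to the other faces of these types.

Trivialize $T^\perp$ over $Q_S$, and let $N_S$ be the set of functions $U+v+w$ with parameters in $Q_S$, $w\in T^\perp$ and $\|w\|\le r''$. Here $r''>0$ may depend on $\tau$. We take it so small that \eqref{quad} and the strict inequalities above hold for $I$ on $N_S$. On the face $\|w\|=r''$, the vector $-w$ points inward and decreases $I$ at a uniform rate, by convexity. We call every face except $\{|\Theta|=r\}$ an \emph{entrance face}.

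By the parametrization in Section \ref{s4}, the $N_S$ are disjoint embedded boxes. By Proposition \ref{blow}, their interiors contain all critical points with values near $c$.

\emph{Step 2. Their homology.} By \eqref{quad}, we can choose $\eta$, then $r_1\in(0,r)$, and then $r'$ and $\eta'\in(0,\eta)$, so that $N_S\subset I^{c+\eta}$ and, as subsets of $N_S$,
\begin{equation}\label{chain}
\{|\Theta|=r\}\subset I^{c-2\eta}\subset I^{c-\eta}\subset\{|\Theta|>r_1\}\subset I^{c-\eta'}.
\end{equation}
A partition of unity gives a bounded, locally Lipschitz vector field with the following properties. It does not increase $I$, and it points strictly inward on all entrance faces. On $\{c-2\eta\le I\le c+\eta\}$ it decreases $I$ at a uniform rate outside the boxes, by the Palais-Smale condition.

Its flow preserves $Y=I^{c-2\eta}\cup\bigcup N_S$ and carries $I^{c+\eta}$ into $Y$ in bounded time. Cover $Y$ by the relatively open sets $Y\cap I^t$ and $Y\cap\{I>c-2\eta\}$. Excision then gives
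\[
H_*(I^{c+\eta},I^t)\cong H_*(Y,Y\cap I^t)\cong\bigoplus_SH_*(N_S,N_S\cap I^t)\qquad\text{for }t=c-\eta,\ c-\eta'.
\]
There is no critical value between these two values of $t$. So in the sequence induced by \eqref{chain},
\begin{align*}
H_*(N_S,\{|\Theta|=r\})&\to H_*(N_S,N_S\cap I^{c-\eta})\\
&\to H_*(N_S,\{|\Theta|>r_1\})\to H_*(N_S,N_S\cap I^{c-\eta'}),
\end{align*}
both compositions of two consecutive maps are isomorphisms. Hence all three maps are isomorphisms. We conclude that $H_*(I^{c+\eta},I^{c-\eta})$ has a basis consisting of the discs
\[
\Delta_S=\{|\Theta|\le r,\ x_i^+=0,\ \lda_i=\bar\lda,\ w=0\}.
\]

\emph{Step 3. Identification with $e_S$.} The chain $e_S$ triangulates the join of the discs $D_i$. Up to $o(1)$ in $L^1$, it consists of the densities $\rho=\sum\mu_i\iota(x_i)$ with $x_i\in D_i$, $\mu_i\ge0$ and $\sum\mu_i=1$. The summands concentrate at distinct points and $\bar\lda^\tau\to1$. Therefore
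\[
u_\rho=\sum_i\mu_i^{\frac p{p+1}}f(x_i)^{\frac1{p+1}}\delta_{(x_i,\bar\lda)}+o(1)\qquad\text{in }H,
\]
uniformly. So the cone of Lemma \ref{iso} is $o(1)$-close to the family $\sum b_i\,a(x_i)^{1/2}\delta_{(x_i,\bar\lda)}$. Here $x_i\in D_i$, and $b$ covers a large star-shaped region of the orthant $\{b_i\ge0\}$ once.

Formula \eqref{psi} holds for $I$ on this family. If $\eta$ is small, the part of the family with $|\Theta|\ge r$ thus lies in $I^{c-2\eta}$. The remaining part is $o(1)$-close to $\Delta_S$. Since $I$ is uniformly continuous on bounded sets, uniformly in $\tau$, linear homotopies identify the class of $e_S$ with that of $\Delta_S$.
\end{proof}

\section{Existence of conformal metrics}\label{s6}

We continue to assume that \eqref{eq} has no solution. Let $\eta$ be small and fixed. We say that a cycle of $\A^{c+\eta}$ is \emph{born at $c$} if its class in $H_*(\A^{c+\eta},\A^{c-\eta})$ is nonzero.

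\begin{prop}\label{key}
Suppose that $n>2+2\sigma$ and that $\tau$ is small.
\begin{itemize}
\item[(i)] If $\ell\ge2$, then some cycle is born at $a_2$.
\item[(ii)] Fix $c=a_S$ and $c'\in(c+\eta,c+a_1)$. No cycle born at $c$ bounds in $\A^{c'}$.
\end{itemize}
\end{prop}

We first deduce the existence theorems from this proposition.

\begin{proof}[Proof of Theorem \ref{thm2}]
The cycle $\iota(z)$ lies in $\PP^{c+\eta}$. Modulo $\PP^{c-\eta}$ it represents a nonempty sum of classes $e_i$, so it is born at $c$ by Proposition \ref{local}. A chain bounding $z$ has compact support in $\{a<c+a_1\}$. Hence $\iota(z)$ bounds in $\PP^{c'}$ for a fixed $c'<c+a_1$, which contradicts Proposition \ref{key} (ii). For the last assertion, take $z=y+y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) The hypothesis says that $\kappa a_2<a_2+a_1$. By Lemma \ref{kill}, a cycle born at $a_2$ then bounds below a fixed level less than $a_2+a_1$, provided that $\eta$ is small. This contradicts Proposition \ref{key}.

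A minimum point of $f$ has positive Laplacian, so $a_2<\kappa a_1$. If $\kappa\le\frac{1+\sqrt5}2$, it follows that $\kappa\le1+1/\kappa<1+a_1/a_2$.

(b) Since $\kappa<2$, we have $\{a<c+a_1\}=\Sn$ for every $c\ge a_1$. Also, every $n_j$ is less than $n$. So it suffices to find any cycle $z$ of the form described in Theorem \ref{thm2}.

If $n_i=0$, take $z=y_i+y_1$. Now let $n_i\ge1$. If $\pa D_i$ bounds in $\{a<a_i\}$, add a bounding chain to $D_i$. Otherwise $\pa D_i$ defines a nonzero reduced class of dimension $n_i-1$ in $\{a<a_i\}$. Let $c<a_i$ be the infimum of the levels at which this class can be represented. By Morse theory on $\Sn$, it has a representative that is a chain in $\{a<c\}$ plus a nonempty sum of descending $(n_i-1)$-discs at critical points of level $c$. By hypothesis, these points have negative Laplacian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $c$ slightly larger than $a_\ell$. If $\beta<1$, choose $L>c+a_1$. If $\beta=1$, then $\kappa a_\ell<\kappa^2a_1\le2a_1$, and we choose $L$ with $\kappa c<L<2a_1$. For $c'$ slightly less than $L$, the map $H_*(\A^c)\to H_*(\A^{c'})$ is zero by Lemma \ref{kill} and bijective by Proposition \ref{local}. So $\A^c$ is acyclic.

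Below the level $a_1$ the complex consists of $\mathbb Z_2$ in degree zero. The levels $a_i$ contribute $\gamma_j$ generators in degree $j+1$. The Morse inequalities therefore give integers $k_j\ge0$ with
\[
1+\sum_j\gamma_jt^{j+1}=(1+t)\Big(1+\sum_jk_jt^{j+1}\Big).
\]
Comparing coefficients, we obtain a nonnegative solution of the system in (M), a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $a_*=a_1+\dots+a_\ell$ and take $L>a_*+2a_1$. Let $\Lambda_m$ be the exterior algebra over $\mathbb Z_2$ on generators $X_1,\dots,X_m$, and put $\Lambda=\Lambda_\ell$. We give $X_i$ the degree $n_i+1$ and the weight $a_i$. The weight $\wt$ of a polynomial is the largest weight of its monomials, and $\wt(0)=-\infty$. Let $\Lambda^c=\{\wt<c\}$.

\emph{Step 1. A finite model.} We construct a differential $\pa$ on $\Lambda$, which is a derivation, and a homomorphism $\Phi:\Lambda\to\A$ of differential graded algebras, such that
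\begin{equation}\label{model}
\pa X_m\in\Lambda_{m-1},\qquad\wt(\pa X_m)<a_m,\qquad\limsup\lev(\Phi X_m-e_m)<a_m.
\end{equation}
Since $\Lambda$ is finite, we may assume that $\pa$ does not depend on $\tau$. Start with $\Phi X_1=e_1$ and $\pa X_1=1$.

Suppose that the construction has been carried out on $\Lambda_{m-1}$. By \eqref{lev}, $\Phi$ sends the monomial $X_S$ to $e_S$ plus a chain whose level stays below $a_S$ by a fixed amount. Every $S$ with $a_S<a_m$ is contained in $\{1,\dots,m-1\}$. Proposition \ref{local} and the five lemma then show that $\Phi:\Lambda_{m-1}^c\to\A^c$ is an isomorphism in homology, for $c$ slightly less than $a_m$.

For such $c$, the chain $\pa e_m$ is a cycle of $\A^c$. So $\pa e_m=\Phi(F)+\pa w$, with a cycle $F\in\Lambda_{m-1}^c$ and a chain $w\in\A^c$. Define $\pa X_m=F$ and $\Phi X_m=e_m+w$. This is compatible with $X_m^2=0$, because $(e_m+w)^2=0$. The induction is complete.

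The same argument shows that
\begin{equation}\label{qi}
\Phi:H_*(\Lambda^c)\cong H_*(\A^c)\quad\text{for each fixed $c\in(0,L)$ that is not one of the $a_S$}.
\end{equation}
The only cycles in $\Lambda_1$ are $0$ and $1$. So either $X_2$ or $X_2+X_1$ is a homogeneous cycle, and its image under $\Phi$ is born at $a_2$. This proves (i).

\emph{Step 2. The differential lowers weights by at least $a_1$.} Let
\[
r=\min_m\big(a_m-\wt(\pa X_m)\big)>0,
\]
and suppose that $r<a_1$. Let $\pa_0X_m$ be the part of $\pa X_m$ of weight exactly $a_m-r$, and extend $\pa_0$ as a derivation. Then $\pa-\pa_0$ lowers weights by more than $r$. Also $\pa_0\ne0$ and $\pa_0^2=0$. Since $a_m-r>0$, no $\pa_0X_m$ has a constant term.

Let $m_0$ be the first index with $\pa_0X_{m_0}\ne0$, and put $\Pi_m=X_1\cdots X_m$. We claim that for each $m\ge m_0$ there are $F,F'\in\Lambda_m$, homogeneous in degree and in weight, such that
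\begin{equation}\label{top}
\deg F\ge2,\qquad\pa_0F'=0,\qquad F\cdot\pa_0F\cdot F'=\Pi_m.
\end{equation}

Suppose first that $\pa_0X_m=\pa_0F''$ for some $F''\in\Lambda_{m-1}$. We may assume that $F''$ has the degree and weight of $X_m$. In this case $m>m_0$. We keep the $F$ from the previous stage and replace $F'$ by $F'(X_m+F'')$. This gives \eqref{top}, because $\Pi_{m-1}F''=0$.

Suppose next that $\pa_0X_m\notin\pa_0\Lambda_{m-1}$. The coefficient of $\Pi_{m-1}$ in a product defines a nondegenerate bilinear form on $\Lambda_{m-1}$. The monomial $\Pi_{m-1}$ has the largest weight, so it does not occur in any element of $\pa_0\Lambda_{m-1}$. By the Leibniz rule, $\pa_0$ is therefore symmetric for this form, and its image is the annihilator of its kernel. Hence there is a homogeneous $F'\in\Lambda_{m-1}$ with $\pa_0F'=0$ and $\pa_0X_m\cdot F'=\Pi_{m-1}$. Take $F=X_m$. Its degree is at least two, because $\pa_0X_m$ is nonzero and has no constant term. The claim follows.

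Now take $m=\ell$ in \eqref{top}, so that $2\wt F+\wt F'=a_*+r$. Consider the chain
\[
Y=\sq(\Phi F)\,\Phi F'.
\]
By \eqref{lev} and \eqref{sq}, $\lev(Y)\le a_*+r+o(1)$ and
\[
\pa Y=\Phi(F\cdot\pa F\cdot F')+\sq(\Phi F)\,\Phi(\pa F').
\]
The polynomial $F\cdot\pa F\cdot F'$ equals $\Pi_\ell$ plus terms of smaller weight. Since $\wt(\pa F')<\wt F'-r$, the level of the second summand stays below $a_*$ by a fixed amount. So $\pa Y$ is a cycle of $\A^{a_*+\eta}$, and it agrees with $e_{\{1,\dots,\ell\}}$ modulo $\A^{a_*-\eta}$.

By Proposition \ref{local}, $\pa Y$ is nonzero in $H_*(\A^{a_*+\eta})$. No $a_S$ exceeds $a_*$, so $\pa Y$ remains nonzero in $H_*(\A^{a_*+a_1})$. This is impossible, since $Y\in\A^{a_*+a_1}$. Thus $r\ge a_1$.

\emph{Step 3. Proof of (ii).} By increasing $c'$ slightly, we may assume that it is not one of the $a_S$. By \eqref{qi}, a cycle born at $c$ is homologous in $\A^{c+\eta}$ to $\Phi F$, where $F$ is a cycle of weight exactly $c$. If it bounds in $\A^{c'}$, then $F=\pa F'$ with $\wt F'<c'$, again by \eqref{qi}. Step 2 gives $c=\wt F<c'-a_1<c$, a contradiction.
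\end{proof}

\section{Non-existence of conformal metrics}\label{s7}

In this section $\beta\ge1$, so that $n\ge3$. For a solution of $Pu=fu^p$ we write $g=fu^p$. Let $O(n-1)$ act on the first variable of $x=(x',x_n,x_{n+1})$, and let $\mathcal S=\{x'=0\}$ be the fixed circle. We need a Harnack inequality away from $\mathcal S$ and a Pohozaev identity for arbitrary vector fields.

\begin{lemma}\label{harn}
Let $u$ be an $O(n-1)$-invariant solution. Suppose that $\dist(x_0,\mathcal S)\ge4r$, and that $r|\nabla\log f|\le M$ in $B_{3r}(x_0)$. Then
\[
u(x_0)\le C(n,\sigma,M)\,\mathcal H,\qquad\text{where}\quad\mathcal H=\int(r+|x-x_0|)^{-2\beta}g.
\]
\end{lemma}

\begin{proof}
We first show that $V=fu^{p-1}$ is at most $Cr^{-2\sigma}$ in $B_{2r}(x_0)$. Suppose that this fails along a sequence. Choose $x_k$ maximizing $(3r-\dist(x,x_0))V(x)^{1/2\sigma}$. In stereographic coordinates centered at $x_k$, rescale by the length $V(x_k)^{-1/2\sigma}=o(r)$ and divide by $u(x_k)$. The rescaled solutions are locally bounded and equal $1$ at the origin. The rescaled coefficients converge locally uniformly to a positive constant.

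In the integral equation, the contribution of $\{|z|<\rho\}$ is equicontinuous. The contribution of $\{|z|>\rho\}$ has logarithmic gradient $O(1/\rho)$ on $\{|z|<\rho/2\}$. So a subsequence converges to a positive solution of $v=C\int|\cdot-z|^{-2\beta}v^p+h$, where $h\ge0$ is a constant. We must have $h=0$, since otherwise the integral diverges. By (K2), $v$ tends to zero at infinity. But $u$ is constant on a circle through $x_k$ of radius at least $r/C$, so $v\equiv1$ on a line. This contradiction proves the bound on $V$.

Let $r_j=\mu2^{-j}r$ with $\mu\le1/2$, and let $M_j$ be the maximum of $u$ on the closed ball of radius $r_0+\dots+r_{j-1}$ about $x_0$. Thus $M_0=u(x_0)$. Splitting $u=G(Vu)$ at distance $r_j$ gives
\[
M_j\le C(r_j/r)^{2\sigma}M_{j+1}+C(r/r_j)^{2\beta}\mathcal H.
\]
Choose $\mu$ with $C\mu^{2\sigma}\le2^{-2\beta-1}$. The $M_j$ are bounded, so iteration gives $M_0\le C\mathcal H$.
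\end{proof}

\begin{lemma}\label{poh}
If $u$ is a solution and $Y$ is a smooth vector field on $\Sn$, then
\begin{gather*}
\int(Yf)u^{p+1}=n\iint k(x,y)\,g(x)g(y)\,B_Y(x,y),\\
B_Y(x,y)=\frac{(x-y)\cdot(Y(x)-Y(y))}{|x-y|^2}-\frac{\operatorname{div}Y(x)+\operatorname{div}Y(y)}{2n}.
\end{gather*}
The function $B_Y$ is bounded. It vanishes on $O\times O$ if $Y$ is a conformal Killing field of $\Sn$ on the open set $O$.
\end{lemma}

\begin{proof}
The function $g$ is a critical point of $\frac p{p+1}\int f^{-1/p}g^{(p+1)/p}-\frac12\int gGg$. Let $\phi_t$ be the flow of $Y$, with Jacobian $J_t$. Define $g_t$ by $(g_t\circ\phi_t)J_t^{p/(p+1)}=g$. At $g_t$ the functional equals
\[
\frac p{p+1}\int(f\circ\phi_t)^{-\frac1p}g^{\frac{p+1}p}-\frac12\iint k(\phi_tx,\phi_ty)\big(J_t(x)J_t(y)\big)^{\frac\beta n}g(x)g(y).
\]
Differentiating at $t=0$ gives the identity. The last assertion holds because the kernel in the double integral is unchanged when $\phi_t$ is conformal.
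\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For $0<\va\le\frac1{10n}$, let $\varphi=x_n^2+\va x_{n+1}$. This is a Morse function with four critical points. Two are maxima, located on $\mathcal S\cap\{x_{n+1}=\va/2\}$. The south pole is a minimum. The north pole is a saddle, where $\Delta\varphi=2-n\va>0$.

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[\frac34,\infty)$. Put
\[
f=\exp\big(N\varphi+N'\chi(\varphi)\big).
\]
We will choose $\va$ small, then $N$ large, and then $N'$ large. The function $f$ is Morse and satisfies \eqref{nd}, with $\gamma_0=2$ and $\gamma_j=0$ for $j\ge1$. So the index condition and (M) hold.

Suppose that $u$ is a solution. In stereographic coordinates $z=(z',z_n)$ centered at the north pole,
\[
\varphi=\frac{4z_n^2}{(1+|z|^2)^2}+\va\frac{1-|z|^2}{1+|z|^2}.
\]
This is strictly decreasing in $|z'|$. By Lemma \ref{sym}, $u$ is $O(n-1)$-invariant. We also have
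\begin{equation}\label{dil}
z\cdot\nabla_z\varphi\ge7z_n^2-4\va|z|^2\qquad\text{for }|z|\le\tfrac1{10}.
\end{equation}
Let $\mathcal C=\{|z_n|\le|z'|,\ |z|\le\frac1{10}\}$, and let $\varrho$ denote the distance to the critical set.

We define a vector field $Y$. For $|z|\le\frac1{20}$ it is $z\cdot\nabla_z$. Near the minimum it is the conformal dilation away from that point. Near each maximum it is the conformal dilation toward that point. Elsewhere it is $\nabla\varphi$, and we interpolate by convex combinations, using the shell $\frac1{20}\le|z|\le\frac1{10}$ at the saddle. By \eqref{dil} and nondegeneracy,
\begin{equation}\label{good}
Y\varphi\ge c\varrho^2\qquad\text{outside }\mathcal C.
\end{equation}
Here and below, $c$ and $C$ are positive constants independent of $N$, $N'$ and $u$. We estimate $\int(Yf)u^{p+1}$ from both sides in terms of
\[
\mathcal B=\int\varrho^2fu^{p+1}>0.
\]

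\emph{Step 1. The upper bound.} Choose small balls $O_1,\dots,O_4$ about the critical points, with disjoint closures, on each of which $Y$ is conformal. Let $m_j=\int_{O_j}g$. By Lemma \ref{poh},
\begin{equation}\label{up0}
\int(Yf)u^{p+1}\le C\int_{\Sn\setminus\bigcup O_j}gu+C\sum_{i\ne j}m_im_j\le C\mathcal B+C\sum_jm_j^2.
\end{equation}
On any ball $B_r$ we have $u\ge cr^{-2\beta}\int_{B_r}g$. Evaluating this at the minimum of $u$ on $\overline{B_r}$ gives the first inequality below. Inserting it in $g=fu^p$ gives the second:
\begin{equation}\label{two}
\int_{B_r}fu^{p-1}\le Cr^{2\beta},\qquad\text{and}\qquad\int_{B_r}g\le Cr^\beta\quad\text{if }f\ge c\text{ on }B_r.
\end{equation}
Divide $O_j$ into dyadic shells $\Sigma_r$ of radius $r$ about its center. Then $\int_{\Sigma_r}fu^{p+1}\le C\mathcal Br^{-2}$. By the Cauchy-Schwarz inequality, \eqref{two} and $\beta\ge1$, each shell satisfies $\int_{\Sigma_r}g\le C\mathcal B^{1/2}$. We use this for the $O(\log N)$ shells with $r>N^{-1/2}$.

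On the remaining shells, $f$ is comparable to its value at the center. Multiplying $f$ by a constant rescales $m_j^2$ and $\mathcal B$ by the same factor, so we may assume here that $f\asymp1$. H\"older's inequality and \eqref{two} then give
\[
\int_{\Sigma_r}g\le Cr^\beta\min\Big\{1,\int_{\Sigma_r}fu^{p+1}\Big\}^{\frac p{p+1}}\le Cr\min\{1,\mathcal Br^{-2}\}^{\frac p{p+1}}.
\]
Since $2p/(p+1)>1$, the sum over dyadic $r$ is at most $C\mathcal B^{1/2}$. Thus $m_j\le C\mathcal B^{1/2}\log N$, and \eqref{up0} yields
\begin{equation}\label{up}
\int(Yf)u^{p+1}\le C(\log N)^2\mathcal B.
\end{equation}

\emph{Step 2. The lower bound.} We have $Yf=(N+N'\chi'(\varphi))(Y\varphi)f$, and $\chi(\varphi)=0$ for $|z|\le\frac15$.

Consider first a shell $\Sigma=\{r/2<|z|\le r\}$ with $r\le N^{-1/2}$. On $\{|z|\le2r\}$, the quantity $r|\nabla\log f|$ is bounded by an absolute constant. Points of $\Sigma\cap\mathcal C$ have distance comparable to $r$ from $\mathcal S$. Lemma \ref{harn} and $u=Gg$ show that $\sup_{\Sigma\cap\mathcal C}u\le C(n,\sigma)\inf_\Sigma u$. Hence
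\[
\int_{\Sigma\cap\mathcal C}|z|^2fu^{p+1}\le C_0\int_{\Sigma\setminus\mathcal C}|z|^2fu^{p+1},
\]
where $C_0$ depends only on $n$ and $\sigma$. We now fix $\va$ so that $4\va C_0\le1$. By \eqref{dil}, $Y\varphi\ge3|z|^2$ on $\Sigma\setminus\mathcal C$ and $Y\varphi\ge-4\va|z|^2$ on $\Sigma\cap\mathcal C$. It follows that
\begin{equation}\label{shell}
\int_\Sigma(Y\varphi)fu^{p+1}\ge\frac2{1+C_0}\int_\Sigma|z|^2fu^{p+1}.
\end{equation}

The rest of the cone, $\mathcal C\cap\{|z|\ge N^{-1/2}\}$, is compact and disjoint from $\mathcal S$. In a neighborhood of it, $f$ does not depend on $N'$. By Lemma \ref{harn}, on this set
\[
u\le C_N\int g\le C_N'\min_{\Sn}u,
\]
with constants independent of $N'$. Finally, $f\ge1$ and $Y\varphi\ge c$ on the support of $\chi'(\varphi)$. Combining these facts with \eqref{good} and \eqref{shell}, we obtain
\begin{equation}\label{low}
\int(Yf)u^{p+1}\ge cN\mathcal B+(cN'-C_N'')\Big(\min_{\Sn}u\Big)^{p+1},
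\end{equation}
where $C_N''$ is independent of $N'$ and $u$.

Choose $N$ so that $cN>C(\log N)^2$, and then $N'$ so that $cN'\ge C_N''$. Then \eqref{up} and \eqref{low} contradict each other. Hence \eqref{eq} has no solution for this $f$.
\end{proof}

\end{document}
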